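\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\arxiv}[1]{{\tt \href{http://arxiv.org/abs/#1}{arXiv:#1}}}

\begin{document}

\title[]{How to make almost every proportional division optimal by inviting a third player}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In Ethiopian dinner, also called the round-robin draft, $k$ players take turns selecting from $n$ items. For two players, optimal (subgame perfect) play has a single outcome. We show that for every $k\geq 3$ the number of optimal outcomes has a phase transition. Let each player's utility be her own increasing function of a random common quality, plus independent noise of size $\sigma$. Below $\sigma=n^{-(k+2)/(k+1)}$ the optimal outcome is unique. Above this threshold, and up to $\sigma=n^{-1-\varepsilon}$, the optimal outcomes asymptotically coincide with the proportional divisions and form a positive fraction of all divisions. For three players the fraction tends to
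\[ \frac18-\frac1{4\pi}\sum_{i<j}\arcsin\frac{\rho_{ij}}2, \]
where $\rho_{ij}$ is the correlation between the utilities of players $i$ and $j$. We also show that adding $k(k+2)$ unwanted items to an arbitrary dinner makes every way of playing it optimal.
\end{abstract}

\maketitle

\section{Introduction}

Alice, Bob and Carol share five morsels, taking one at a time in the order $A,B,C,A,B$. Their rankings, best first, are
\[ \text{Alice: } a\,b\,z\,y\,x, \qquad \text{Bob: } z\,x\,y\,a\,b, \qquad \text{Carol: } x\,a\,y\,b\,z. \]
Both of the following plays survive backward induction:
\[ \begin{array}{ccccc} a&x&y&b&z\\ A&B&C&A&B \end{array}
\qquad\qquad
\begin{array}{ccccc} b&z&x&a&y\\ A&B&C&A&B \end{array} \]
Alice eats her two favorites either way, but the order in which she eats them decides whether Bob or Carol gets $x$. We will see that a few copies of this pattern can control a dinner of any size.

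A \emph{dinner} is a finite set $S$ of morsels, with a utility $u_i(x)$ for each player $i\in\{1,\ldots,k\}$ and morsel $x$. Utilities are additive and commonly known. In the game of Ethiopian dinner \cite{LS} the players eat one morsel at a time in cyclic order. We number the players modulo $k$ and let player $k$ move last, so that when $m$ morsels remain the mover is $p(m)\equiv 1-m$. Every subset of a dinner is then a dinner.

A \emph{play} $\pi$ is an ordering of $S$, and $U_i(\pi)$ is the utility to player $i$ of what she eats. A play is \emph{optimal} if it arises from a pure subgame perfect equilibrium; as usual, strategies may depend on the whole history. The \emph{surplus} of player $i$ is
\[ s_i(\pi):=U_i(\pi)-u_i(S)/k. \]
A \emph{division} is a partition $(A_1,\ldots,A_k)$ of $S$ into meals of equal size. It is an \emph{optimal outcome} if some optimal play produces it. It is \emph{proportional} if all of its surpluses $u_i(A_i)-u_i(S)/k$ are nonnegative.

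For two players with strict rankings there is exactly one optimal outcome, found by the crossout procedure of Kohler and Chandrasekaran \cite{KC} (see also \cite{LSS}). Billera, Levine and M\'esz\'aros \cite{BLM} turned this procedure into a bijection and used it to describe optimal play for random preferences. What happens with more players?

We answer this question for players who nearly agree on the ranking of the morsels but differ in intensity. Fix $C^2$ functions $f_1,\ldots,f_k:[0,1]\to[0,\infty)$ with positive derivatives, not all affine functions of one another. The \emph{random dinner} with noise $\sigma=\sigma(n)>0$ has $n$ morsels and utilities
\[ u_i(x)=f_i(v_x)+\sigma\xi_{ix}, \]
where the \emph{qualities} $v_x$ and the variables $\xi_{ix}$ are independent and uniform on $[0,1]$. Let $\rho_{ij}$ be the correlation of $f_i(v_x)$ with $f_j(v_x)$. Let $(Z_1,\ldots,Z_k)$ be a centered Gaussian vector with unit variances and correlations $-\rho_{ij}/(k-1)$, and put
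\[ \gamma:=\mathbb P(Z_1>0,\ldots,Z_k>0). \]
Below, $n\to\infty$ through multiples of $k$, the notation $a\ll b$ means $a/b\to0$, and ``with high probability'' means with probability tending to $1$.

\begin{theorem}\label{t.main}
Let $k\geq3$ and $\sigma_c=n^{-(k+2)/(k+1)}$.
\begin{itemize}
\item[(a)] If $\sigma\ll\sigma_c$, then with high probability the random dinner has exactly one optimal outcome.
\smallskip
\item[(b)] If $\sigma_c\ll\sigma\leq n^{-1-\varepsilon}$ for a fixed $\varepsilon>0$, then with high probability all but a vanishing fraction of divisions satisfy
\[ \text{optimal}\quad\Longleftrightarrow\quad\text{proportional}. \]
Moreover $\gamma>0$, and with high probability the number of optimal outcomes is
\[ (\gamma+o(1))\,\frac{n!}{((n/k)!)^k}. \]
\end{itemize}
\end{theorem}

For three players the threshold is $n^{-5/4}$, and the classical formula for a Gaussian orthant probability gives the expression in the abstract. As the noise crosses the threshold, the number of optimal outcomes jumps from $1$ to order $3^n/n$.

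Any player can secure her proportional share, up to one morsel, by eating greedily. Part (b) says that this trivial guarantee is asymptotically the only constraint that optimal play imposes. This is so even though, almost surely, no player is indifferent between any two meals.

Our second result makes no assumption on the preferences.

\begin{theorem}\label{t.any}
Let $k\geq3$. For each $n$ there is a dinner $H$, of size divisible by $k$, with the following property. If $D$ is any dinner of $n$ morsels with utilities in $[0,1]$, then every play of $D$ is the beginning of an optimal play of $D\cup H$. We can take $H$ to be of either of two kinds.
\begin{itemize}
\item[(a)] It has $k(k+2)$ morsels, which every player ranks below all of $D$. The property persists under small perturbations of their utilities.
\smallskip
\item[(b)] It has $O(n)$ morsels, all with utilities in $[0,1]$.
\end{itemize}
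\end{theorem}

Thus fifteen morsels that nobody wants allow three rational players to eat the rest of the plate in any order at all.

We develop our tools and prove Theorem~\ref{t.any}(a) in \textsection\ref{s.tiers}. Theorem~\ref{t.main} is proved in \textsection\ref{s.proof}, and its consequences for envy and efficiency are in \textsection\ref{s.cors}. Theorem~\ref{t.any}(b) is proved in \textsection\ref{s.any}. We do not know whether optimality and proportionality still coincide for larger noise, and in particular for independent uniform rankings.

\subsection*{Related work}
Brams and Straffin \cite{BS} found that with three players, optimal play can leave everyone worse off than greedy play. Kalinowski, Narodytska, Walsh and Xia \cite{KNWX} proved that finding an equilibrium is PSPACE-hard when the number of players is unbounded, and gave examples with exponentially many equilibria. Hopkins and Jones \cite{HJ} counted the meals that arise in the two-player game as the preferences vary.

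The closest work is that of Goldberg, Hollender and Tyrovolas \cite{GHT}. They discovered, in a dinner with six morsels, that a player with strict preferences can change the others' equilibrium meals without changing her own. Our opening example shows the same effect. By stacking copies of their dinner they obtained $2^{n/6}$ optimal outcomes for three players. They also pointed out that a player can skip a turn by eating from a lower copy; Lemma~\ref{l.tiers} handles this difficulty in general. Finally, they proved that optimal outcomes are proportional up to one morsel but need not be envy-free up to one morsel. Theorem~\ref{t.main} is an asymptotic converse to the first of these facts, and Corollary~\ref{c.envy} shows that envy can be as large as proportionality permits.

The idea of enforcing early behavior by a choice among late equilibria comes from the folk theorems of Beno\^{\i}t and Krishna \cite{BK} and Smith \cite{Sm} for finitely repeated games. A dinner has no separate stages, however. The morsels that make up a threat lie on the table from the start, and anyone may eat them.

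\section{Tiers and switches}\label{s.tiers}

We use backward induction in the following form. Let $j$ be the mover in $S$, and let $\pi$ be an optimal play of $S-x$. Then $x\pi$ is optimal provided that every other move $y$ is \emph{deterred}, meaning that $S-y$ has an optimal play $\pi_y$ with
\[ u_j(y)+U_j(\pi_y)\leq U_j(x\pi). \]

Let $g_i(S)$ be the payoff to player $i$ when $S$ is eaten in decreasing order of $u_i$. She can guarantee this much by always taking her favorite, so $U_i(\pi)\geq g_i(S)$ for every optimal play $\pi$. If $0\leq u_i\leq R$ on $S$, then
\begin{equation}\label{e.greedy} |g_i(S)-u_i(S)/k|\leq R, \end{equation}
because the sums of a decreasing nonnegative sequence over the $k$ residue classes of indices differ by at most its first term. In particular, surpluses in optimal plays are at least $-R$.

\begin{lemma}\label{l.order}
Suppose that all utilities lie in $[0,R]$. Whichever player begins, every proportional division is produced by a play whose final segments all have surpluses at least $-(2k+1)R$.
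\end{lemma}

\begin{proof}
Group the morsels into rounds, each containing one morsel from each meal. The surplus vector of a round has sup norm at most $R$, and the mean of these vectors is nonnegative. The Steinitz lemma \cite{GS} says that vectors in $\mathbb R^k$ with norm at most $1$ and sum zero can be ordered so that all partial sums have norm at most $k$. Applying it to the surplus vectors minus their mean gives an order of the rounds with all tail sums at least $-2kR$. An incomplete round contributes at least $-R$.
\end{proof}

\begin{definition}
A partition $T_1,\ldots,T_N$ of a dinner is a partition into \emph{tiers} if for every player $i$ the numbers
\[ \alpha_t:=\min_{x\in T_t}u_i(x),\qquad w_t:=\sum_{x\in T_t}(u_i(x)-\alpha_t) \]
satisfy
\begin{equation}\label{e.gap} \alpha_{t+1}-\alpha_t>w_t+w_{t+1}\qquad(1\leq t<N). \end{equation}
\end{definition}

We suppress the player from this notation. Everyone prefers higher tiers to lower ones, and $\alpha_t-\alpha_{t'}>w_t+w_{t'}$ whenever $t>t'$.

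To account for skipped turns, we attach an auxiliary game to each tier $T_t$. Its positions are the pairs $(T,c)$ with $T\subset T_t$ and $c\geq0$ an integer. The mover is $p(|T|+c)$, and she may eat a morsel of $T$. If $k$ divides $|T|$ and $c\geq1$, she may instead \emph{pass} to $(T,c-1)$. The game ends when $T$ is empty. A \emph{rule} for the tier is a choice of an optimal move at each position, made by backward induction. Write $V^t_i(T,c)$ for the resulting payoff.

However this game is played, the number of morsels eaten by $i$ is
\[ n_i(T,c):=\#\{m \mid c<m\leq c+|T| \text{ and } p(m)=i\}, \]
since a pass shifts an interval whose length is divisible by $k$. Her payoff is therefore $n_i(T,c)\alpha_t$ plus a \emph{remainder} lying in $[0,w_t]$.

Choose a rule for each tier. For any subset $S$ of the dinner, put $S_t=S\cap T_t$ and $c_t=|S_1|+\cdots+|S_{t-1}|$, and define
\[ V_i(S):=\sum_t V_i^t(S_t,c_t). \]
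Since $g_i(S)\geq\sum_t n_i(S_t,c_t)\alpha_t$, we have
\begin{equation}\label{e.upper} V_i(S)\leq g_i(S)+\sum_t w_t. \end{equation}

\begin{lemma}\label{l.tiers}
If $j$ is the mover in $S$, then
\begin{equation}\label{e.bellman} V_j(S)=\max_{y\in S}\,\bigl(u_j(y)+V_j(S-y)\bigr). \end{equation}
If $y$ attains the maximum, then $k$ divides $|S_t|$ for every tier $t$ above $y$. Moreover, $V(S)$ is the payoff vector of an optimal play of $S$. If the rules never pass, this play follows them tier by tier from the top.
\end{lemma}

\begin{proof}
Fix $y$. Let $t_0>\cdots>t_r$ be the tiers meeting $S$, from the highest down to the one containing $y$. Put $d_q=|S_{t_q}|+c_{t_q}$, so that $c_{t_q}=d_{q+1}$ for $q<r$. Let $e_q=0$ if $p(d_q)=j$, and $e_q=1$ otherwise. Then $e_0=0$, and we set $e_{r+1}=0$.

We compare $u_j(y)+V_j(S-y)$ with $V_j(S)$ one tier at a time. Tiers below $y$ are unaffected. In tier $t_q$ with $q<r$, the interval $(d_{q+1},d_q]$ shifts down by one. In tier $t_r$ the interval loses $d_r$, and $j$ gains $y$. In both cases the number of morsels that $j$ receives from tier $t_q$ changes by $e_q-e_{q+1}$. Apart from remainders, her payoff therefore changes by
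\[ \sum_{q=0}^r(e_q-e_{q+1})\alpha_{t_q}=-\sum_{q=1}^r e_q(\alpha_{t_{q-1}}-\alpha_{t_q}). \]
If $e_q=e_{q+1}=0$, then the change in tier $t_q$ is a legal move by $j$ in the auxiliary game: she passes if $q<r$, and eats $y$ if $q=r$. Since the rule is optimal, her remainder in that tier does not increase. In any other tier it increases by at most $w_{t_q}$. Hence
\[ u_j(y)+V_j(S-y)-V_j(S)\leq-\sum_{q=1}^r e_q\bigl(\alpha_{t_{q-1}}-\alpha_{t_q}-w_{t_{q-1}}-w_{t_q}\bigr). \]
By \eqref{e.gap} the right side is at most $0$, and it is negative unless every $e_q$ vanishes.

To attain equality, consult the rules of the nonempty tiers from the top down. If a rule passes, then there is a lower nonempty tier, and $j$ is the mover in the next one. So eventually some rule tells her to eat a morsel $y$. For this move $V_j(S)=u_j(y)+V_j(S-y)$, and $V_i(S)=V_i(S-y)$ for $i\neq j$. By induction on $|S|$, these moves form a subgame perfect equilibrium with payoffs $V$.
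\end{proof}

Different rules can give different payoffs. Our source of such rules is the opening example.

\begin{definition}
A \emph{switch} with \emph{judge} $j$ is a set of $k+2$ morsels $a,b,x,y,z$, $d_3,\ldots,d_{k-1}$ on which the players' rankings begin as follows:
\[ j:\ a\,b\,z,\qquad j+1:\ z\,x\,y,\qquad j+2:\ x\,a\,y,\qquad j+l:\ d_l\quad(3\leq l<k). \]
\end{definition}

\begin{lemma}\label{l.switch}
A tier that is a switch has two rules that never pass and, when the judge moves first, produce the plays
\[ a\,x\,y\,d_3\cdots d_{k-1}\,b\,z\qquad\text{and}\qquad b\,z\,x\,d_3\cdots d_{k-1}\,a\,y. \]
\end{lemma}

\begin{proof}
With at most $k$ morsels left, the mover will eat just one more, so we may let her take her favorite at once. No other position allows a pass.

Suppose the judge takes $a$. If player $j+1$ takes $x$, the first play results. It gives him his two favorites, so this move is optimal.

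Suppose the judge takes $b$. If player $j+1$ takes $z$, the second play results and he gets $\{z,y\}$. The only better pair is $\{z,x\}$, for which he would have to take $x$ now. But then player $j+2$ takes $a$, the next players take $d_3,\ldots,d_{k-1}$, and the judge takes $z$. So taking $z$ is optimal.

Both plays give the judge her two favorites, so both first moves are optimal.
\end{proof}

The two outcomes differ only in which of the players $j+1,j+2$ gets $x$ rather than $y$. Call that player the \emph{winner}.

A \emph{garnish} consists of $k$ switches forming consecutive tiers, where the $q$th from the top has judge $2q-1$. If player $1$ begins the garnish, then each judge begins her own switch. The \emph{standard rules} make player $2q$ the winner of the $q$th switch, except that when $k$ is even and $q>k/2$ the winner is $2q+1$. Every player then wins exactly once.

Let $G$ be a subset of a tiered dinner. We say that an optimal play $\pi$ of $G$ has \emph{stake} $\Delta$ if for each player $j$ there is a choice of rules with $V_j(G)\leq U_j(\pi)-\Delta$. Suppose that $G$ contains $r$ garnishes, that the number of morsels of $G$ below each of them is divisible by $k$, and that each standard winner prefers $x$ to $y$ by at least $\Delta$. Then the standard rules give an optimal play with stake $r\Delta$, since we can reverse the switches won by $j$.

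\begin{lemma}\label{l.threat}
Let $X\cup G$ be a subset of a tiered dinner, with $X$ in higher tiers than $G$, and let $\pi$ be an optimal play of $G$ with stake $\Delta$. Fix rules for the tiers meeting $X$. Consider a play that eats all of $X$ and then follows $\pi$. Suppose that whenever a nonempty set $X'\subset X$ remains, the mover $j$ is due to receive utility at least
\[ V_j(X'\cup G)-V_j(G)-\Delta \]
from $X'$. Then the play is optimal.
\end{lemma}

\begin{proof}
The displayed quantity does not depend on the rules for $G$. Choose those rules so that $V_j(G)\leq U_j(\pi)-\Delta$. By following the play, $j$ receives at least $V_j(X'\cup G)$ in total. By Lemma~\ref{l.tiers}, every other move is deterred.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.any}(a)]
Let $H$ be a garnish in which each standard winner prefers $x$ to $y$ by more than $n$. Regard $D$ as a single tier, which has $\alpha\geq0$ and $w\leq n$. Subtract constants from the utilities of the switches so that \eqref{e.gap} holds for every such $D$, with $D$ on top. All of these conditions are strict inequalities. Two subsets of $D$ of equal size differ in utility by at most $n$, so every play of $X=D$ satisfies Lemma~\ref{l.threat} with $\Delta=n$.
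\end{proof}

\section{Proof of Theorem~\texorpdfstring{\ref{t.main}}{1}}\label{s.proof}

Fix constants such that $0<\lambda\leq f_i'\leq\Lambda$ and all utilities lie in $[0,R]$. Implied constants, and the positive constants $c$ and $C$, do not depend on $n$ and may change from line to line.

\begin{lemma}\label{l.random}
Let $B$ be a fixed positive integer with $n^{B+1}\sigma^B\to0$. With high probability the random dinner has a partition into tiers of size at most $B$, with $\sum_t w_t=O(n\sigma)$.
\end{lemma}

\begin{proof}
Sort the morsels by quality and start with blocks of size one. Merge two consecutive blocks whenever \eqref{e.gap} fails for some player, until it holds everywhere.

We claim that the qualities in a block of size $s$ span at most $C_s\sigma$, for constants $C_1\leq C_2\leq\cdots$. By induction, the two blocks merged to form it have $w=O(\sigma)$. If their qualities are separated by a gap $\ell$, then $\alpha_{t+1}-\alpha_t\geq\lambda\ell-\sigma$. The failure of \eqref{e.gap} thus gives $\ell=O(\sigma)$, proving the claim.

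The first block to exceed size $B$ would have size at most $2B$, so it would contain $B+1$ qualities in an interval of length $C_{2B}\sigma$. This has probability $O(n^{B+1}\sigma^B)$. If it does not happen, then every tier has $w_t=O(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}(a)]
Lemma~\ref{l.random} applies with $B=k+1$. Choose rules that are greedy whenever at most $k$ morsels of a tier remain. These rules never pass. Let $\Phi(S)$ be the allocation they produce on a subset $S$. We show by induction that every optimal play of $S$ produces $\Phi(S)$.

By the inductive hypothesis, an optimal play begins with a move $y$ attaining the maximum in \eqref{e.bellman} and then produces $\Phi(S-y)$. Almost surely distinct sets have distinct utilities, so the mover $j$ gets the same meal as in $\Phi(S)$. Tiers below $y$ are allocated as in $\Phi(S)$.

By Lemma~\ref{l.tiers}, each nonempty $S_t$ above $y$ has exactly $k$ morsels. So in each of these tiers, and in the tier of $y$, the other players move in the order $j+1,j+2,\ldots$ in both allocations, at most once each. Each takes her favorite remaining morsel of the tier, which is also her favorite among those remaining outside $j$'s meal. Thus $j$'s meal determines their choices, and the two allocations agree.
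\end{proof}

From now on assume the hypothesis of part (b). Put $\delta=n\sigma$, so that
\[ \delta\to0\qquad\text{and}\qquad n\delta^4\geq n\delta^{k+1}\to\infty. \]
By Lemma~\ref{l.random} with $B>1/\varepsilon$, we may assume that the dinner is tiered with $\sum_t w_t\leq1$. Let $K=(2k+2)R+1$.

\begin{lemma}\label{l.extend}
Let $Y$ be a set of morsels, of size divisible by $k$, having an optimal play with all surpluses at least $K$. Then the outcome of this play, together with any proportional division of the complement of $Y$, is an optimal outcome.
\end{lemma}

\begin{proof}
Eat the complement first, in the order given by Lemma~\ref{l.order}, and then eat $Y$. Suppose that $S$ remains at some turn before $Y$ is reached. The mover $j$ is due at least $u_j(S)/k+R+1$. By \eqref{e.greedy} and \eqref{e.upper} this is at least $V_j(S)$, so every other move is deterred by Lemma~\ref{l.tiers}.
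\end{proof}

The main step is to find such a set $Y$ inside a prescribed division. Switches supply a stake of order only $\sigma$. We use this stake to enforce many small trades, whose total profit has order $\delta^2$. That profit in turn enforces larger trades, whose total profit tends to infinity.

\begin{lemma}\label{l.kernel}
Fix a division $A$ before sampling the utilities. With high probability there is a set $Y$ of $o(n)$ morsels, of size divisible by $k$, with an optimal play that gives each morsel to its owner in $A$ and has all surpluses between $K$ and $O(\log n)$.
\end{lemma}

\begin{proof}
From each meal of $A$, use only a Poisson number of morsels with mean $n/(2k)$. With high probability enough morsels are available. We may therefore work with a Poisson process of qualities of intensity $n/2$, with independent uniform owners and noise. Disjoint intervals of qualities are then independent.

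Call an interval of length $\sigma/(100\Lambda)$ a \emph{cell}. For fixed $r$, a cell has probability at least $c\delta^r$ of containing $r$ morsels with prescribed owners and with each $\xi_{ix}$ within $1/100$ of a prescribed value in $[0,1]$. This fixes their utility differences up to an error of $0.03\sigma$.

Since the $f_i$ are not all affine functions of one another, there is a point $v_0\in(0,1)$ where the numbers $\kappa_i:=f_i''(v_0)/f_i'(v_0)$ are not all equal. Choose $\omega\to\infty$ with $\omega\leq\log n$ and $\omega\ll\delta^2\sqrt n$, and put $h=\omega/\sqrt n$. Then
\begin{equation}\label{e.scales} \sigma\ll1/n\ll h^2\qquad\text{and}\qquad h\ll\delta^2. \end{equation}
We construct $Y=G\cup X_1\cup X_2$ from low quality to high. It will be eaten in the order $X_2,X_1,G$.

\medskip
\emph{Step 1: two garnishes.}
Cut $[0,v_0/4]$ into $\lfloor n\delta^{k+1}\rfloor$ equal intervals, and cut each of these into $k$ equal pieces. The middle third of a piece contains at least $c\delta^{-(k+2)}$ disjoint cells. So with probability at least $c$, one of these cells contains a switch with a prescribed judge, divided by $A$ according to a prescribed play of Lemma~\ref{l.switch}. Here we prescribe noise $1,\frac23,\frac13$ for the morsels listed in each player's ranking, in order, and $0$ for the rest. The winner then prefers $x$ to $y$ by at least $0.3\sigma$.

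Thus each interval independently has probability at least $c$ of containing a garnish that $A$ divides in the standard way. With high probability two intervals do. Let $G$ be the union of these two garnishes. Its switches have $w=O(\sigma)$ and lie much farther than $\sigma$ apart, so they partition $G$ into tiers. The standard play of $G$ is optimal and has stake $0.6\sigma$.

\medskip
\emph{Step 2: small trades.}
A \emph{concession by $i$} is a pair $x,x'$ in one cell such that
\begin{gather*}
u_{i+1}(x)-u_{i+1}(x')\geq0.6\sigma,\\
0<u_l(x)-u_l(x')\leq0.4\sigma\quad\text{for } l\neq i+1,
\end{gather*}
and $A$ gives $x'$ to $i$ and $x$ to $i+1$. A cell contains one with probability at least $c\delta^2$.

A \emph{small trade} consists of $k$ blocks, in decreasing order of quality. The $i$th block is a concession by $i$, followed by single morsels owned by $i+2,\ldots,i+k$. These $k(k+1)$ morsels are to be eaten from best to worst, starting with player $1$, except that in each concession $i$ takes $x'$ and then $i+1$ takes $x$. Compared with greedy play, each player loses at most $0.4\sigma$ once and gains at least $0.6\sigma$ once.

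Cut $[v_0/2,3v_0/4]$ into $\lfloor n\delta\rfloor$ equal intervals, and cut each of these into $k^2$ equal pieces. The middle third of a piece contains at least $c\delta^{-2}$ disjoint cells, and its length is much more than $1/n$. So it contains the required concession or single morsel with probability at least $c$. With high probability, at least $cn\delta$ of the intervals yield a small trade. Take one from each of these, and call their union $X_1$.

All players rank $X_1$ in the same order. Eat its trades from the top down. From any point on, a player is due at least her greedy payoff on the remaining part of $X_1$, minus $0.4\sigma$. On the whole of $X_1$ she exceeds her greedy payoff by $\Theta(n\delta\sigma)=\Theta(\delta^2)$.

\medskip
\emph{Step 3: large trades.}
Let $r_1,\ldots,r_k$ be a permutation of $1,\ldots,k$ ordered in the same way as $\kappa_1,\ldots,\kappa_k$, and let $\mu$ be the mean of the $r_i^2$. Since the $\kappa_i$ are not all equal,
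\[ \beta:=\frac1k\sum_i\kappa_i(r_i^2-\mu)>0. \]
Define $b_i$ by $2b_i=\beta-\kappa_i(r_i^2-\mu)$, so that $\sum_i b_i=0$. A \emph{large trade centered at $v$} consists of $2k$ morsels. Two of them are owned by player $i$, and they have qualities in the two intervals
\begin{equation}\label{e.intervals} v\pm r_ih+b_ih^2+[0,1/n]. \end{equation}
Suppose that $v=v_0+o(1)$. By Taylor's theorem and \eqref{e.scales}, the pair owned by $l$ is worth
\[ 2f_i(v)+f_i'(v_0)(2b_l+\kappa_ir_l^2)h^2+o(h^2) \]
to player $i$. Taking $l=i$ and subtracting the average over $l$, we find that her surplus in the trade is
\begin{equation}\label{e.profit} (f_i'(v_0)\beta+o(1))h^2. \end{equation}

Starting at $v_0$, lay out $\lfloor1/(\omega h)\rfloor$ consecutive \emph{windows} of length $(2k+3)h$. Their total length tends to $0$. In a window with midpoint $m$, consider the centers $m+2q/n$ for integers $0\leq q<nh/4$. For large $n$, all the intervals \eqref{e.intervals} lie in their own windows and are at least $1/n$ apart. So each center independently has a large trade with probability at least $c$. Since $nh\geq\sqrt n$, the Chernoff bound shows that with high probability $\Theta(nh)$ centers succeed in every window. Take one trade at each successful center, and call their union $X_2$.

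Since $\sigma\ll1/n$, all players rank $X_2$ in the same order. Eat the windows from the top down. Within a window eat the trades one after another, each in two rounds.

To compare this play with greedy play on one window, subtract a constant from $u_j$ so that it lies in $[0,Ch]$ there. This does not affect the comparison, because $j$ eats equally many morsels in both plays. Let $W$ be the uneaten part of the window. By \eqref{e.greedy} we have $g_j(W)\leq u_j(W)/k+Ch$. Complete trades have positive surplus, and an incomplete trade has surplus at least $-2Ch$. So $j$ is due at least $g_j(W)-3Ch$ from $W$. On a whole window her surplus is $\Theta(nh^3)=\Theta(\omega^2h)$ by \eqref{e.profit}, so there she is due at least $g_j(W)$.

\medskip
\emph{Step 4: optimality.}
Partition $Y$ into the switches of $G$ and the single morsels of $X=X_1\cup X_2$. This is a partition into tiers, and for it $V_j(X'\cup G)-V_j(G)=g_j(X')$. Greedy payoffs add over the windows and small trades, since each complete one has size divisible by $k$.

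While $X_1$ is being eaten, the mover falls short of her greedy payoff by at most $0.4\sigma$, which is less than the stake. While $X_2$ is being eaten, she falls short by $O(h)$ on the current window, loses nothing on later windows, and gains $\Theta(\delta^2)$ on $X_1$. By \eqref{e.scales} she has no shortfall in total. Hence the play is optimal by Lemma~\ref{l.threat}.

Finally, $|Y|=O(n\delta+n/\omega)=o(n)$. The surpluses on $G\cup X_1$ are $O(1)$ by Step 2 and \eqref{e.greedy}. There are $\Theta(n/\omega)$ large trades, so by \eqref{e.profit} the surpluses on $X_2$ are $\Theta(nh^2/\omega)=\Theta(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}(b)]
Fix a division $A$. Its surpluses
\[ s_i(A)=\sum_x\Bigl(\mathbf 1_{x\in A_i}-\frac1k\Bigr)u_i(x) \]
have mean zero. By the central limit theorem, $s(A)/\sqrt n$ converges in law to a Gaussian vector with covariances
\[ \Bigl(\frac{\mathbf 1_{i=j}}k-\frac1{k^2}\Bigr)\Cov(f_i,f_j). \]
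Its coordinates have positive variance, and their correlations are those of $Z$. So $A$ is proportional with probability $\gamma+o(1)$, and with high probability $|s_i(A)|>n^{1/4}$ for all $i$.

If some $s_i(A)<-n^{1/4}$, then $A$ is not proportional, and by \eqref{e.greedy} it is not optimal. Suppose instead that all $s_i(A)>n^{1/4}$, and that the set $Y$ of Lemma~\ref{l.kernel} exists. Then $A$ restricts to a proportional division of the complement of $Y$, so $A$ is optimal by Lemma~\ref{l.extend}. Thus the probability that $A$ has exactly one of the two properties tends to $0$. This probability is the same for all $A$, so Markov's inequality gives the first assertion.

Let $F$ be the fraction of divisions that are proportional. We have shown that $\mathbb EF\to\gamma$. Two independent uniform divisions $A,A'$ satisfy $|A_i\cap A_j'|=(1+o(1))n/k^2$ for all $i,j$ with high probability. For such pairs the covariances between $s(A)/\sqrt n$ and $s(A')/\sqrt n$ tend to $0$, so by the central limit theorem these vectors are asymptotically independent. Hence $\mathbb EF^2\to\gamma^2$, and $F\to\gamma$ in probability.

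It remains to check that $\gamma>0$. For $\theta\in\mathbb R^k$, the limiting variance of $\sum_i\theta_is_i(A)/\sqrt n$ is
\[ \frac1k\sum_{l=1}^k\Var\Bigl(\theta_lf_l-\frac1k\sum_{i=1}^k\theta_if_i\Bigr). \]
It vanishes only if the functions $\theta_lf_l$ agree up to additive constants. By our assumption on the $f_i$, this forces $\theta=0$. So $Z$ has a positive density on $\mathbb R^k$.
\end{proof}

\section{Envy and efficiency}\label{s.cors}

A typical division has surpluses of order $\sqrt n$. The same proof also reaches the rare divisions whose surpluses have order $n$.

\begin{corollary}\label{c.all}
Assume the hypothesis of Theorem~\ref{t.main}(b), and fix $\eta>0$. With high probability, every division with all surpluses at least $\eta n$ agrees with an optimal outcome on all but $o(n)$ morsels.
\end{corollary}

\begin{proof}
Obtain $Y$ from Lemma~\ref{l.kernel}, applied to any one fixed division. Given a division with surpluses at least $\eta n$, delete $Y$ and move at most $|Y|$ further morsels to make the meals equal in size. The surpluses change by $o(n)$, so Lemma~\ref{l.extend} applies.
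\end{proof}

\begin{corollary}\label{c.envy}
Let $k\geq3$ and $\eta>0$. There are $f_1,\ldots,f_k$ such that, for $\sigma$ as in Theorem~\ref{t.main}(b), the random dinner $S$ has with high probability optimal outcomes $A,A',A''$ satisfying
\begin{itemize}
\item $u_i(A_i)\leq(1/k+\eta)\,u_i(S)$ for all $i$;
\smallskip
\item $u_i(A_i')\geq(1-\eta)\,u_i(S)$ for all $i$;
\smallskip
\item $u_1(A_2'')\geq(k-1-\eta)\,u_1(A_1'')$.
\end{itemize}
\end{corollary}

\begin{proof}
Lemma~\ref{l.tiers} supplies $A$, by \eqref{e.greedy} and \eqref{e.upper}. Let $\zeta>0$ be small, and take $f_i(v)=e^{L_iv}$ with $L_1$ and all ratios $L_{i+1}/L_i$ large. Then there are disjoint intervals $I_i$, of total length less than $1/k$, such that $I_i$ carries all but a fraction $\zeta$ of $\int_0^1f_i$.

For $A'$, give player $i$ the morsels with quality in $I_i$, and complete the meals arbitrarily. For $A''$ do the same, except that each morsel in $I_1$ goes independently to player $1$ with probability $1/k+2\zeta$, and otherwise to player $2$. By the law of large numbers, both divisions have surpluses at least $cn$ and satisfy the stated bounds with room to spare. Now apply Corollary~\ref{c.all}.
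\end{proof}

By \eqref{e.greedy}, the constants $1/k$ and $k-1$ are best possible. In particular, for no constant $r$ are all optimal outcomes envy-free up to $r$ morsels, even when there are only three players and no one is indifferent between two meals.

\section{Arbitrary preferences}\label{s.any}

In Theorem~\ref{t.any}(b) the dinner $D\cup H$ need not have useful tiers, so Lemma~\ref{l.tiers} does not provide punishments. We use a different observation: if the next player can obtain most of the available surplus, then little is left for the player who has just moved.

\begin{proof}[Proof of Theorem~\ref{t.any}(b)]
We allow both $D$ and $H$ to have utilities in $[0,C]$, for a constant $C$ fixed below. Dividing by $C$ then gives the theorem. Constants in this proof depend only on $k$.

Let $\Delta=3(2k+2)$. A \emph{group} consists of $k$ garnishes, each followed by a tier with one morsel. Whoever begins a group, player $1$ begins one of its garnishes. Let $\Gamma$ be a stack of $3n$ groups in which every standard winner prefers $x$ to $y$ by $\Delta/n$. We can satisfy \eqref{e.gap} with all $w_t$ and all gaps of size $O(1/n)$. Then the utilities on $\Gamma$ can be taken nonnegative and bounded, with $\sum_t w_t=O(1)$.

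To form $H$, place above $\Gamma$ three tiers of identical morsels:
\[ \begin{array}{l|ccc}
 &\text{bread}&\text{stew}&\text{meat}\\ \hline
\text{utility to player }1&C-3&C-1&C\\
\text{utility to the others}&C-3&C-2&C\\
\text{number of morsels}&10k^2M&kM&10k^2M
\end{array} \]
Here $C$ is large enough for \eqref{e.gap} to hold, and $M$ is a large constant multiple of $n$, chosen after all the other constants. Put $N=(k-1)M$. We need two facts.

\medskip
(i) \emph{If an optimal play of a subset of $D\cup H$ gives one player surplus at least $0.65N$, then it gives each other player surplus at most $0.5N$.}

Each morsel contributes to $\sum_i s_i$ its utility to its eater minus its average utility. Bread and meat contribute $0$, stew contributes at most $N$, and $D\cup\Gamma$ contributes $O(n)$. So $\sum_i s_i\leq1.1N$. Since every surplus is at least $-C$, (i) follows.

\medskip
(ii) \emph{There is a constant $C_1$ with the following property. Let $H'\subset H$ omit at most $2n$ morsels, and let $z\in\mathbb R^k$ satisfy $z_i\geq C_1$ for all $i$ and $\sum_i z_i\leq0.9N$. Then $H'$ has an optimal play whose surplus vector is within $C_1$ of $z$ in each coordinate.}

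Let $G=H'\cap\Gamma$ and $X=H'-G$. At least $n$ groups are intact, so Lemma~\ref{l.tiers} gives an optimal play of $G$ with stake $\Delta$. Its surpluses are $O(1)$ by \eqref{e.greedy} and \eqref{e.upper}.

Set aside fewer than $k$ morsels of $X$, to be eaten first, so that the number left is divisible by $k$. Form a division of these, sharing each of the three tiers as evenly as possible. Its surpluses are $O(1)$. Whenever player $1$ exchanges bread for another player's stew, the total surplus rises by $1$. An exchange of bread for meat transfers $3$ units between any two players. There is enough of each food for these exchanges to bring the surplus vector within $O(1)$ of $z$. If $C_1$ is large, the resulting division is proportional.

Order this division by Lemma~\ref{l.order}. Measured from $C-3$, the utilities on $X$ lie in $[0,3]$. In these units, when $X'$ remains the mover is due at least $u_j(X')/k-3(2k+1)$ from it. Also $V_j(X'\cup G)-V_j(G)\leq u_j(X')/k+3$, by the argument for \eqref{e.greedy}. So Lemma~\ref{l.threat} applies, which proves (ii).

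\medskip
Call a play of $S\subset D\cup H$ \emph{orderly} if it eats all of $S\cap D$ and then follows an optimal play of $S\cap H$. Put $\tau_d=2(C+C_1)(d+1)$. We prove the following claim by induction on $d$.

\begin{quote}
\emph{If $S$ contains exactly $d$ morsels of $D$ and omits at most $2(n-d)$ morsels of $H$, then every orderly play of $S$ with all surpluses at least $\tau_d$ is optimal.}
\end{quote}

The case $d=0$ is trivial. Let $d\geq1$, let $\pi$ be such a play, and let $j$ be the mover. A single move changes each surplus by at most $C$, so by induction $\pi$ is optimal after its first move. It remains to deter $j$ from making another move.

Let $S'$ be obtained from $S$ by one or two moves, and let $l$ be its mover. By (ii), $S'$ has an orderly play $\pi(S')$ whose surpluses are within $C_1$ of
\[ 0.7N\ \text{ for player } l,\qquad \tau_{d-1}+C+C_1\ \text{ for each other player}. \]
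Indeed, the morsels of $D$ contribute at most $Cd\leq\tau_{d-1}$ in absolute value to each surplus, and we compensate for this in the choice of $z$. If $S'$ has fewer than $d$ morsels of $D$, then $\pi(S')$ is optimal by induction. Otherwise $S'$ omits at most $2(n-d+1)$ morsels of $H$, and the inductive hypothesis applies after the first move of $\pi(S')$. In both cases $\pi(S')$ is optimal after its first move.

First suppose that $S'$ is two moves from $S$. Continue with $\pi(S')$ after its first move and with arbitrary optimal plays after all other moves, and let player $j+2$ choose her best option. The result is an optimal play of $S'$ giving her surplus at least $0.7N-C_1$. By (i), it gives player $j+1$ surplus at most $0.5N$.

Now let $S'=S-y$. By the previous paragraph, any move by player $j+1$ can be followed by an optimal play that holds her total surplus to $0.5N+C$. This is less than she gets from $\pi(S')$, so $\pi(S')$ is optimal. If $j$ takes $y$ and $\pi(S')$ follows, then $j$ has surplus at most $\tau_{d-1}+2C+2C_1=\tau_d$. Thus $y$ is deterred, and the claim is proved.

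By (ii), any play of $D$ extends to an orderly play of $D\cup H$ with all surpluses at least $\tau_n$. The claim with $d=n$ shows that this play is optimal.
\end{proof}

\begin{thebibliography}{KNWX}

\bibitem[BK]{BK} J.-P. Beno\^{\i}t and V. Krishna, Finitely repeated games, \emph{Econometrica} \textbf{53} (1985), 905--922.

\bibitem[BLM]{BLM} L. J. Billera, L. Levine and K. M\'esz\'aros, How to decompose a permutation into a pair of labeled Dyck paths by playing a game, 2013. \arxiv{1306.6744}

\bibitem[BS]{BS} S. J. Brams and P. D. Straffin, Prisoners' dilemma and professional sports drafts, \emph{Amer. Math. Monthly} \textbf{86} (1979), 80--88.

\bibitem[GHT]{GHT} P. W. Goldberg, A. Hollender and G. Tyrovolas, Equilibria of round-robin: computational hardness and fairness for few subadditive agents, 2026. \arxiv{2609.18309}

\bibitem[GS]{GS} V. S. Grinberg and S. V. Sevast'yanov, Value of the Steinitz constant, \emph{Funct. Anal. Appl.} \textbf{14} (1980), 125--126.

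\bibitem[HJ]{HJ} B. Hopkins and M. A. Jones, Bruhat orders and the sequential selection of indivisible items, in \emph{The Mathematics of Preference, Choice and Order}, Springer, 2009.

\bibitem[KNWX]{KNWX} T. Kalinowski, N. Narodytska, T. Walsh and L. Xia, Strategic behavior when allocating indivisible goods sequentially, \emph{Proc. 27th AAAI Conference on Artificial Intelligence}, 2013.

\bibitem[KC]{KC} D. A. Kohler and R. Chandrasekaran, A class of sequential games, \emph{Oper. Res.} \textbf{19} (1971), 270--277.

\bibitem[LSS]{LSS} L. Levine, S. Sheffield and K. E. Stange, A duality principle for selection games, \emph{Proc. Amer. Math. Soc.} \textbf{141} (2013), 4349--4356. \arxiv{1110.2712}

\bibitem[LS]{LS} L. Levine and K. E. Stange, How to make the most of a shared meal: plan the last bite first, \emph{Amer. Math. Monthly} \textbf{119} (2012), 550--565. \arxiv{1104.0961}

\bibitem[Sm]{Sm} L. Smith, Necessary and sufficient conditions for the perfect finite horizon folk theorem, \emph{Econometrica} \textbf{63} (1995), 425--430.

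\end{thebibliography}

\end{document}
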